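\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\newcommand{\un}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\rc}{\mathrm{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Ent}{Ent}
\theoremstyle{plain}
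\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{hypo}{Assumption}
\numberwithin{equation}{section}

\title{\textbf{The Markov Length of Finitely Correlated States}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.} The probes leaving a repeated interaction system are in a finitely correlated state. Hidden Markov chains are the commutative examples. We study the decay of the conditional mutual information across $n$ consecutive probes. For classical outputs we prove that it is always exponential, without any positivity, irreducibility or purification hypothesis. For quantum outputs it is always $O(n^{-1}\log n)$, and it is $O(n^{-2}\log^3n)$ under a generic detectability condition. The exponent $2$ is optimal: for an explicit qubit model the conditional mutual information is asymptotic to $\zeta(3)/4n^2$. This model disproves the contractive data processing inequality conjectured by Chen, Kato and Brand\~ao.
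\end{small}

\tableofcontents

\section{Introduction}

\subsection*{Finitely Correlated States}

Consider a small quantum system $M$, the {\sl memory}, which meets a sequence of probes $B_1,B_2,\ldots$, one at a time. If the probes are kept after the interaction, one step of the dynamics is a completely positive trace preserving (CPTP) map
$$
\Lambda:\cB(M)\to\cB(B\otimes M).
$$
All Hilbert spaces will be finite dimensional. Iterating $\Lambda$ and discarding the memory produces a state of the chain $B_1^n=B_1\cdots B_n$. The stationary states of this form are the $C^\ast$-finitely correlated states of Fannes, Nachtergaele and Werner~\cite{FNW}. In tensor network language they are matrix product density operators with a local purification. When the probes are classical, one obtains the laws of repeated quantum measurements, and among them the laws of all finite hidden Markov chains.

\subsection*{The Markov Length}

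Such a state is rarely Markovian. Its distance from a Markov chain of order $n$ is measured by the conditional mutual information
$$
I(A:C|B)\coloneqq S(AB)+S(BC)-S(B)-S(ABC),
$$
where $S$ is the von Neumann entropy, $B$ is a block of $n$ probes, and $A$, $C$ are its past and its future. One speaks of a {\sl finite Markov length} if this quantity decays exponentially with $n$. Its decay controls the convergence of block entropies to the mean entropy, the local recovery of the state~\cite{FR} and its approximation by Gibbs states~\cite{KB}. It is also used to distinguish phases of mixed states~\cite{SH}. We address the following question: {\sl do finitely correlated states have a finite Markov length and, if not, what is the rate of decay?}

For hidden Markov chains, the question goes back to Birch~\cite{Bir}, who proved exponential decay under positivity assumptions. Travers and Crutchfield~\cite{TC} treated unifilar models. Travers~\cite{Tra} treated models with path-mergeable states, leaving the general case open. For measured quantum chains, exponential decay was obtained in~\cite{AAPK} under the purification condition of~\cite{BFPP}, and under other sufficient conditions in~\cite{CKB}.

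For quantum outputs, exponential decay is known for purely generated states~\cite{SK}. The closest work to ours is that of Chen, Kato and Brand\~ao~\cite{CKB}. They proved exponential decay for certain bistochastic and strictly positive maps $\Lambda$. They also conjectured a contractive data processing inequality for the conditional mutual information, which would give exponential decay for every $\Lambda$ with trivial correctable algebra. We are not aware of any earlier rate valid for all finitely correlated states.

We obtain the following answer.
\begin{enumerate}[(a)]
\item If the outputs are classical, the Markov length is always finite (Theorem~\ref{thm:classical}). In particular, this holds for every finite hidden Markov chain.
\item For every $\Lambda$, the conditional mutual information is $O(n^{-1}\log n)$ (Theorem~\ref{thm:general}).
\item It is $O(n^{-2}\log^3n)$ if $\Lambda$ is detectable (Theorem~\ref{thm:main}). Detectability is generic. If $C$ is taken to be the memory itself, it is also necessary for any decay at all.
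\item A detectable qubit model with trivial correctable algebra decays exactly like $n^{-2}$ (Theorem~\ref{thm:example}). So the exponent in~(c) is optimal, and the conjectured inequality is false.
\end{enumerate}
Two points are left undecided. For maps which are neither classical nor detectable, we only locate the worst exponent between $1$ and $2$. Also, (d) does not exclude exponential decay for almost every $\Lambda$, which is a separate conjecture of~\cite{CKB}.

\subsection*{Feynman--Kac Formalism}

Our setting is related to that of Bougron, Joye and Pillet~\cite{BJP}. They adjoin a driving Markov chain to the quantum system, which turns a random dynamics into a semigroup on a finite dimensional space of {\sl extended states}. The law of the measured probes then factors, at each time, through an extended state. Comparing extended states in the operator order gives the decoupling inequalities behind their large deviation theorems.

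We work with unmeasured probes, and with extended operators which need not be positive. An operator inequality resembling their upper decoupling bound reduces the problem to one about trace norms. The factorization through the memory shows that whatever the entire future reveals about an extended operator can be reconstructed linearly, though not positively, from a fixed number of probes. (Reconstruction maps of this kind are used for tomography in~\cite{FGLRW}.)

Two further arguments give the rates. First, the errors of reconstructions made at different times are orthogonal, so that averaging them gains a factor $n^{-1}$. Second, we apply the same factorization to the {\sl environment} in a Stinespring dilation of $\Lambda$. This shows that, at most times, nearly optimal tests can be chosen to depend only weakly on the memory, and gains another factor $n^{-1}$.

\subsection*{Organization of the Paper}

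Section~\ref{sec:FK} describes the formalism and its linear algebra. The main theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:appl} applies them to block entropies and presents the qubit model. The proofs of the theorems are collected in Section~\ref{sec:proofs}.

\section{The Feynman--Kac Formalism of the Output}\label{sec:FK}

\subsection{Notations and Conventions}

A system and its Hilbert space are denoted by the same letter, and $AM$ stands for $A\otimes M$. Identity factors are omitted, so that a map on $\cB(M)$ also acts on $\cB(AM)$. We call $A$ an {\sl ancilla}. Adjoints of maps refer to $\bra\rho,X\ket\coloneqq\tr(\rho^\ast X)$, and $\|\cdot\|_p$ is the Schatten norm. A self-adjoint $v$ has positive and negative parts $v_\pm$.

We set $D\coloneqq\dim M$. The constants $C,c>0$ may change from line to line. They depend on $\Lambda$, but never on an ancilla. For $\rho\ge0$ on $AM$, averaging over the $D^2$ Weyl unitaries of $M$ gives
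\begin{equation}\label{eq:upper}
\rho\le D\,(\tr_M\rho)\otimes\un .
\end{equation}
This is our form of upper decoupling.

Let $\Ent(\rho|\sigma)=\tr\rho(\log\rho-\log\sigma)$ be the relative entropy of two states with $\Ran\rho\subset\Ran\sigma$. Frenkel's formula~\cite{Fre}, in the form given in~\cite{HT}, reads
\begin{equation}\label{eq:frenkel}
\Ent(\rho|\sigma)=\int_1^\infty\Big(\frac1\gamma\tr(\rho-\gamma\sigma)_++\frac1{\gamma^2}\tr(\sigma-\gamma\rho)_+\Big)\mathrm{d}\gamma .
\end{equation}
We also use strong subadditivity and Pinsker's inequality, for which we refer to~\cite{Wat}.

A {\sl test} is an operator $0\le T\le\un$. For $\rho,\sigma\ge0$, not necessarily normalized, put
$$
\Err(\rho,\sigma;T)\coloneqq\bra\rho,\un-T\ket+\bra\sigma,T\ket .
$$
The minimum over tests is
\begin{equation}\label{eq:helstrom}
\Err(\rho,\sigma)=\tfrac12\big(\tr\rho+\tr\sigma-\|\rho-\sigma\|_1\big).
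\end{equation}
It is attained at the support projection $\Pi$ of $(\rho-\sigma)_+$.

The fidelity is $F(\rho,\sigma)\coloneqq\|\rho^{1/2}\sigma^{1/2}\|_1$. It is multiplicative on tensor products. By polar decomposition,
\begin{equation}\label{eq:fid}
F(aa^\ast,bb^\ast)=\|a^\ast b\|_1
\end{equation}
for rectangular matrices $a,b$. Taking block rows for $a$ or $b$, one sees that $F$ is increasing and subadditive in each argument. Another reading of~\eqref{eq:fid} is Uhlmann's formula: for vectors $\psi,\varphi\in AA'$,
\begin{equation}\label{eq:uhlmann}
F\big(\tr_{A'}|\psi\ket\bra\psi|,\tr_{A'}|\varphi\ket\bra\varphi|\big)=\big\|\tr_A|\psi\ket\bra\varphi|\big\|_1 .
\end{equation}

\begin{lemm}\label{lem:tests}
Let $\rho,\sigma\ge0$.
\begin{enumerate}[(i)]
\item $\Err(\rho,\sigma)\le F(\rho,\sigma)$.
\item If $\tr\rho,\tr\sigma\le1$, then $F(\rho,\sigma)\le2\Err(\rho,\sigma)^{1/2}$.
\item There is $\chi\ge0$ with $\tr\chi=\Err(\rho,\sigma)$ such that
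$$\rho\le2(\rho-\sigma)_++2\chi,\qquad\sigma\le2(\rho-\sigma)_-+2\chi.$$
\end{enumerate}
\end{lemm}
\begin{proof}
(i) The Powers--St\o rmer inequality $\|\rho^{1/2}-\sigma^{1/2}\|_2^2\le\|\rho-\sigma\|_1$~\cite{PS} gives $\Err(\rho,\sigma)\le\tr\rho^{1/2}\sigma^{1/2}$.

(ii) Inserting $\Pi+\Pi^\perp$ between the square roots, we get $F(\rho,\sigma)\le\|\Pi\sigma^{1/2}\|_2+\|\rho^{1/2}\Pi^\perp\|_2$.

(iii) Take $\chi=\Pi\sigma\Pi+\Pi^\perp\rho\Pi^\perp$, and use $X\le2\Pi X\Pi+2\Pi^\perp X\Pi^\perp$ for $X=\rho,\sigma$.
\end{proof}

\subsection{The Generator}

Fix a CPTP map $\Lambda:\cB(M)\to\cB(BM)$. Applying it $n$ times to the memory defines
$$
\Lambda_n:\cB(M)\to\cB(B_1^nM),\qquad\Gamma_n\coloneqq\tr_M\circ\,\Lambda_n .
$$
The probes already emitted can be treated as part of the ancilla, which gives the factorization
\begin{equation}\label{eq:factor}
\Lambda_{k+n}=\Lambda_n\Lambda_k,\qquad\Gamma_{k+n}=\Gamma_n\Lambda_k .
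\end{equation}
The memory alone evolves under $\LL\coloneqq\tr_B\circ\,\Lambda$.

This setting contains the randomly driven systems of~\cite{BJP}. Let $(\omega_n)$ be a Markov chain on a finite set $\Omega$, with transition matrix $P$. For $\nu\in\Omega$, let $\cJ_\nu:\cB(\cS)\to\cB(B\cS)$ be CPTP. Take $M=\ell^2(\Omega;\cS)$, write $R(\nu)$ for the diagonal blocks of $R\in\cB(M)$, and let $\Lambda R$ be block diagonal with
$$
(\Lambda R)(\omega)=\sum_{\nu\in\Omega}P_{\nu\omega}\cJ_\nu R(\nu).
$$
For $R_0(\omega)=\mathbb{P}(\omega_1=\omega)\rho$, summation over paths gives the Feynman--Kac formula
$$
(\Lambda_nR_0)(\omega)=\EE\big[\cJ_{\omega_n}\cdots\cJ_{\omega_1}\rho\,1_{\{\omega_{n+1}=\omega\}}\big],
$$
and $\LL$ is the generator of~\cite{BJP}. Hidden Markov chains correspond to $\cS=\mathbb{C}$ and diagonal probe states.

Finally, choose a Stinespring isometry $V:M\to BEM$, so that $\Lambda X=\tr_EVXV^\ast$. Exchanging the probe with the environment $E$ gives a second generator,
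$$
\Lambda^\rc X\coloneqq\tr_BVXV^\ast\in\cB(EM).
$$
Note that both generators keep the memory. Objects built from $\Lambda^\rc$ carry the superscript $\rc$.

\subsection{Visible and Invisible Operators}

The subspaces $\Ran\Gamma_n^\ast\subset\cB(M)$ increase with $n$. Hence there is $m\ge1$ such that they all coincide for $n\ge m$. We choose $m$ to work for $\Lambda^\rc$ too, and set
$$
\cV\coloneqq\Ran\Gamma_m^\ast,\qquad\cN\coloneqq\cV^\perp=\bigcap_n\Ker\Gamma_n .
$$
Both spaces are stable under the adjoint, and $\un\in\cV$. Let $\sP$ be the orthogonal projection of $\cB(M)$ onto $\cV$. By~\eqref{eq:factor},
\begin{equation}\label{eq:invariance}
\Lambda_k^\ast\big(\cB(B_1^k)\otimes\cV\big)\subset\cV,\qquad\Lambda_k\cN\subset\cB(B_1^k)\otimes\cN .
\end{equation}

Fix a self-adjoint basis $(O_a)$ of $\cB(M)$ with $\tr O_aO_b=D\delta_{ab}$, such that $O_0=\un$ and $O_0,\ldots,O_r$ span $\cV$. Fix also self-adjoint operators $Y_0=\un,Y_1,\ldots,Y_r$ on $B_1^m$ with
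\begin{equation}\label{eq:read}
\Gamma_m^\ast Y_a=O_a,\qquad 0\le a\le r .
\end{equation}
Let $\tau_n$ be the supremum of $\|\Lambda_nX\|_1$ over all ancillas $A$ and all $X\in\cB(A)\otimes\cN$ with $\|X\|_1\le1$.

\begin{lemm}\label{lem:visible}
Let $X=\sum_ax_a\otimes O_a\in\cB(AM)$ be arbitrary.
\begin{enumerate}[(i)]
\item $\sum_a\|x_a\|_1\le C\|X\|_1$ and $\|\sP X\|_1\le C\|\Gamma_mX\|_1$.
\item For $n\ge m$, one has $\|\Lambda_nX\|_1\le C\|\Gamma_nX\|_1+C\tau_n\|X\|_1$.
\item For any test $T$ on $AB_1^nM$, one has $\|\Lambda_n^\ast T-\sP\Lambda_n^\ast T\|\le C\tau_n$.
\item If $\|\Lambda_nO\|_1\to0$ for all $O\in\cN$, then $\tau_n\le C\e^{-cn}$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) One has $Dx_a=\tr_M(XO_a)$. For $a\le r$, this equals $\tr_{B_1^m}((\Gamma_mX)Y_a)$.

(ii) Write $X=\sP X+(X-\sP X)$, and use~(i) together with $\|\Gamma_mX\|_1\le\|\Gamma_nX\|_1$.

(iii) This is dual to $\|\Lambda_n(X-\sP X)\|_1\le C\tau_n\|X\|_1$.

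(iv) By~(i), $\tau_n\le C\sum_{a>r}\|\Lambda_nO_a\|_1\to0$. By~\eqref{eq:invariance}, $\tau_{k+n}\le\tau_k\tau_n$.
\end{proof}

\section{Main Abstract Results}\label{sec:main}

\subsection{A Universal Bound}

Start the dynamics from a state $\rho$ on $AM$, and define
$$
\cI_n\coloneqq\sup_{A,\rho,N>n}I(A:B_{n+1}^N|B_1^n)_{\Gamma_N\rho},\qquad
\bar\cI_n\coloneqq\sup_{A,\rho}I(A:M|B_1^n)_{\Lambda_n\rho}.
$$
The ancilla may consist of earlier probes. Thus $\cI_n$ bounds the conditional mutual information across any block of length $n$, whatever the initial state and the lengths of the past and of the future. By data processing, $\cI_n\le\bar\cI_n$.

\begin{theo}\label{thm:general}
For every generator $\Lambda$ there is a constant $C$ such that, for $n\ge2$,
$$
\cI_n\le C\,\frac{\log n}{n}.
$$
\end{theo}

\subsection{The Inverse Square Law}

The larger quantity $\bar\cI_n$ need not tend to zero, since the memory may hold information which never reaches the probes. The next assumption rules this out. It is a quantum analogue of the detectability condition of filtering theory~\cite{vH}.

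\begin{hypo}[{\bf DET}]
$\|\Lambda_nO\|_1\to0$ for every $O\in\cN$.
\end{hypo}

\begin{theo}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda$ satisfies {\rm(DET)}.
\item $\Lambda^\rc$ satisfies {\rm(DET)}.
\item $\bar\cI_n\to0$.
\item There is a constant $C$ such that, for $n\ge2$,
$$
\cI_n\le\bar\cI_n\le C\,\frac{\log^3n}{n^2}.
$$
\end{enumerate}
If $\cN=\cN^\rc=\{0\}$, then $\log^3n$ can be replaced by $\log n$.
\end{theo}

\noindent{\bf Remark.} Assumption (DET) holds as soon as some $\Gamma_n$ is injective. For fixed dimensions with $\dim B\ge2$, this is so for almost every isometry $V$. Indeed, injectivity of $\Gamma_n$ is the non-vanishing of a polynomial on the connected analytic manifold of isometries, and it holds for large $n$ when $V$ generates an injective matrix product state.

\subsection{Classical Outputs}

\begin{hypo}[{\bf CL}]
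There are an orthonormal basis $(|y\ket)_y$ of $B$ and completely positive maps $\cL_y$ on $\cB(M)$ such that $\Lambda X=\sum_y|y\ket\bra y|\otimes\cL_yX$.
\end{hypo}

\begin{theo}\label{thm:classical}
Under Assumption {\rm(CL)}, there are $C,c>0$ such that $\cI_n\le C\e^{-cn}$ for all $n$.
\end{theo}

The memory and the ancilla are still quantum here, and (DET) is not required.

\section{Block Entropies and Markov Length}\label{sec:appl}

\subsection{Stationary States}

Let $R_+$ be a state with $\LL R_+=R_+$. The states $\Gamma_nR_+$ are the marginals of a translation invariant state of the chain. Put
$$
S_n\coloneqq S(\Gamma_nR_+),\qquad h_n\coloneqq S_{n+1}-S_n .
$$
By strong subadditivity, $h_n$ decreases to the mean entropy $s$. For consecutive blocks $A,B,C$ of lengths $a,n,b$,
$$
I(A:C|B)=\sum_{k=n}^{n+a-1}(h_k-h_{k+b}).
$$
The supremum over $a$ and $b$ is therefore
\begin{equation}\label{eq:in}
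i_n\coloneqq\sum_{k\ge n}(h_k-s)\le\cI_n ,
\end{equation}
and $S_n=ns+i_0-i_n$. Since $(n+1)(h_{2n}-s)\le i_n$, we obtain the following.

\begin{coro}
For every stationary finitely correlated state, $h_n-s=O(n^{-2}\log n)$. Under {\rm(DET)}, $h_n-s=O(n^{-3}\log^3n)$. Under {\rm(CL)}, $h_n-s=O(\e^{-cn})$.
\end{coro}

The last statement covers every stationary hidden Markov chain with finite state and output alphabets. It also covers the stationary entropy process of~\cite{BJP}.

\subsection{A Model with Infinite Markov Length}

The correctable algebra of a channel with Kraus operators $V_e$ is the commutant of the products $V_e^\ast V_f$. For $\Lambda$, these products span $\Ran\Gamma_1^{\rc\ast}$. So the correctable algebra is trivial whenever $\Gamma_1^\rc$ is injective.

\begin{theo}\label{thm:example}
There is a generator with $M=B=E=\mathbb{C}^2$ which has the following properties.
\begin{enumerate}[(i)]
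\item $\LL$ is primitive, with $R_+=\un/2$. Both $\Gamma_1$ and $\Gamma_1^\rc$ are injective.
\item The mean entropy is $s=2\log2-1$, and
$$
i_n=\sum_{j\ge1}\frac1{j\,(4j^2(n+1)^2-1)}=\frac{\zeta(3)}{4(n+1)^2}+O(n^{-4}).
$$
\end{enumerate}
\end{theo}

\begin{coro}
This channel $\Lambda$ has trivial correctable algebra, but there is no $\eta<1$ such that
$$
I(A:BM|A')_{\Lambda\rho}\le\eta\,I(A:M|A')_\rho
$$
for all systems $A,A'$ and all states $\rho$ on $AA'M$.
\end{coro}
\begin{proof}
We argue as in~\cite{CKB}. By the chain rule and strong subadditivity, such an inequality would give
$$
I(A:M|B_1^{n+1})\le I(A:B_{n+1}M|B_1^n)\le\eta\,I(A:M|B_1^n).
$$
Hence $i_n\le\bar\cI_n\le2\eta^n\log2$, which contradicts Theorem~\ref{thm:example}.
\end{proof}

\noindent{\bf Remark.} If every probe of this model is measured in one fixed basis, the Markov length becomes finite by Theorem~\ref{thm:classical}, whichever basis is used.

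\section{Proofs}\label{sec:proofs}

\subsection{Preparations}

We first pass from entropies to trace norms. Define
$$
\varepsilon_n\coloneqq\sup\big(\|\Gamma_Nv\|_1-\|\Gamma_nv\|_1\big),\qquad
\bar\varepsilon_n\coloneqq\sup\big(\|\Lambda_nv\|_1-\|\Gamma_nv\|_1\big).
$$
The suprema are over $N\ge n$, over ancillas $A$, and over self-adjoint $v\in\cB(AM)$ with $\|v\|_1\le1$.

\begin{lemm}\label{lem:entropy}
Let $\Psi(x)\coloneqq x(D^2+1-\log x)$, an increasing function on $[0,1]$. Then $\cI_n\le\Psi(\varepsilon_n)$ and $\bar\cI_n\le\Psi(\bar\varepsilon_n)$.
\end{lemm}
\begin{proof}
Any state on $AM$ is obtained from a purification of its $M$-marginal by a channel acting on the purifying system. By data processing, we may thus suppose that $\rho$ is pure and $\dim A=D$. Let $\sigma=D^{-1}\un\otimes\tr_A\rho$. Then $\rho\le D^2\sigma$, by~\eqref{eq:upper} with the factors exchanged. Moreover,
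$$
I(A:B_{n+1}^N|B_1^n)=\Ent(\Gamma_N\rho|\Gamma_N\sigma)-\Ent(\Gamma_n\rho|\Gamma_n\sigma).
$$
Insert~\eqref{eq:frenkel} in both terms. For $v=\rho-\gamma\sigma$ or $v=\sigma-\gamma\rho$, trace preservation gives
$$
\tr(\Gamma_Nv)_+-\tr(\Gamma_nv)_+=\tfrac12\big(\|\Gamma_Nv\|_1-\|\Gamma_nv\|_1\big)\le\gamma\varepsilon_n .
$$
For the first choice of $v$, the left-hand side vanishes when $\gamma\ge D^2$. For the second, it is at most $1$. The conditional mutual information is therefore bounded by
$$
D^2\varepsilon_n+\int_1^\infty\min(1,\gamma\varepsilon_n)\,\frac{\mathrm{d}\gamma}{\gamma^2}=\Psi(\varepsilon_n).
$$
For $\bar\cI_n$, replace $\Gamma_N$ by $\Lambda_n$.
\end{proof}

The next lemma turns $\ell$ tests which use the memory into one test which does not. The price is that each of them must tolerate a depolarization of the memory of strength $1/\ell$. For $0<\kappa\le1$, put
$$
\cD_\kappa\rho\coloneqq\rho+\kappa\,(\tr_M\rho)\otimes\un .
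$$
This map is positive, and it multiplies the trace by $1+\kappa D$.

\begin{lemm}\label{lem:average}
Let $\rho,\sigma\ge0$ be operators on $AM$ of trace at most $1$. Let $0\le k_1<\cdots<k_\ell$ and $N$ satisfy $k_{i+1}\ge k_i+m$ and $N\ge k_\ell+m$. Let $T_i$ be tests on $AB_1^{k_i}M$ with $\|T_i-\sP T_i\|\le\eta$. Then
$$
\Err(\Gamma_N\rho,\Gamma_N\sigma)\le\frac C\ell\sum_{i=1}^\ell\Err\big(\cD_{1/\ell}\Lambda_{k_i}\rho,\cD_{1/\ell}\Lambda_{k_i}\sigma;T_i\big)+C\eta^2 .
$$
\end{lemm}
\begin{proof}
Expand $T_i=\sum_at_{ia}\otimes O_a$, with $t_{ia}$ self-adjoint. Set
$$
Z_i\coloneqq\sum_{a\le r}t_{ia}\otimes Y_a,\qquad Z\coloneqq\frac1\ell\sum_{i=1}^\ell Z_i,
$$
where, in $Z_i$, the operators $Y_a$ act on the probes $k_i+1,\ldots,k_i+m$. Thus $Z$ is a self-adjoint operator on $AB_1^N$.

Let $\varphi_0\in A'AM$ purify $\sigma$, and let $\varphi_k\in A'AB_1^kE_1^kM$ be its image after $k$ applications of $V$. Let $W_k$ be the isometry made of the remaining $N-k$ applications, so that $\varphi_N=W_k\varphi_k$. The projections $P_k\coloneqq W_kW_k^\ast$ increase with $k$.

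Since $Z_i$ acts on $AB_1^{k_i+m}$, the vector $Z_i\varphi_N$ lies in the range of $P_{k_i+m}$. By~\eqref{eq:read}, $W_{k_i}^\ast Z_iW_{k_i}=\sP T_i$. It follows that
$$
Z_i\varphi_N=W_{k_i}(\sP T_i)\varphi_{k_i}+\nu_i,\qquad\nu_i\coloneqq(P_{k_i+m}-P_{k_i})Z_i\varphi_N .
$$
The vectors $\nu_i$ are mutually orthogonal, because $k_{i+1}\ge k_i+m$. Using $\tr_MT_i^2=D\sum_at_{ia}^2$ and $T_i^2\le T_i$, we find
$$
\|\nu_i\|^2\le\|Z_i\varphi_N\|^2\le C\sum_a\|t_{ia}\varphi_{k_i}\|^2\le C\bra\Gamma_{k_i}\sigma\otimes\un,T_i\ket .
$$
Also, $\|(\sP T_i)\varphi_{k_i}\|^2\le2\bra\Lambda_{k_i}\sigma,T_i\ket+2\eta^2$. Consequently,
\begin{align*}
\bra\Gamma_N\sigma,Z^2\ket=\|Z\varphi_N\|^2
&\le\frac2\ell\sum_i\|(\sP T_i)\varphi_{k_i}\|^2+\frac2{\ell^2}\sum_i\|\nu_i\|^2\\
&\le\frac C\ell\sum_i\bra\cD_{1/\ell}\Lambda_{k_i}\sigma,T_i\ket+4\eta^2 .
\end{align*}

Since $O_0=\un$ and $Y_0=\un$, replacing each $T_i$ by $\un-T_i$ replaces $Z$ by $\un-Z$. The same argument thus bounds $\bra\Gamma_N\rho,(\un-Z)^2\ket$. To conclude, use as a test the spectral projection $Q$ of $Z$ for $[\frac12,\infty)$. It satisfies $Q\le4Z^2$ and $\un-Q\le4(\un-Z)^2$.
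\end{proof}

Both algebraic bounds will come from one recursion.

\begin{lemm}\label{lem:iterate}
Let $(u_k)_{k\ge0}$ be non-increasing and $(l_k)_{k\ge0}$ non-decreasing, with $0\le l_k\le u_k\le1$. Let $b\ge2$, $\alpha>0$, $\eta\ge0$, and let $J\ge1$ be an integer. Suppose that, for all integers $k\ge0$ and $p\ge1$,
\begin{equation}\label{eq:recursion}
u_k-l_{k+pJ}\le b\big(u_k-u_{k+pJ}+p^{-\alpha}+\eta\big).
\end{equation}
Then $u_n-l_n\le b'\big((J/n)^\alpha+\eta\big)$ for $n\ge1$, where $b'$ depends only on $b$ and $\alpha$.
\end{lemm}
\begin{proof}
Put $g_q=u_{qJ}-\lim_kl_k$ and $\theta=1-1/b$. Then~\eqref{eq:recursion} implies
$$
g_{q+p}\le\theta g_q+p^{-\alpha}+\eta .
$$
Choose $\lambda\in(\theta^{1/\alpha},1)$, and set $q_0=1/(1-\lambda)$ and $K=(2q_0)^\alpha/(1-\theta\lambda^{-\alpha})$. We claim that
$$
g_q\le K(q+q_0)^{-\alpha}+b\eta .
$$
This holds for $q=0$. For $q\ge1$, the integer $q'=\lfloor\lambda q\rfloor$ satisfies $q'+q_0\ge\lambda(q+q_0)$ and $q-q'\ge\max(1,q/q_0)\ge(q+q_0)/(2q_0)$. By induction,
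$$
g_q\le\big(\theta\lambda^{-\alpha}K+(2q_0)^\alpha\big)(q+q_0)^{-\alpha}+(\theta b+1)\eta,
$$
which is the claim.

The assertion of the lemma is trivial for $n<2J$. Otherwise take $p=\lfloor n/(2J)\rfloor$. By~\eqref{eq:recursion}, $u_n-l_n\le u_{pJ}-l_{2pJ}\le b(g_p+p^{-\alpha}+\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proofgeneral}

Fix a self-adjoint $v\in\cB(AM)$ with $\|v\|_1\le1$. Set $l_k\coloneqq\|\Gamma_kv\|_1$ and
$$
u_k\coloneqq\max\big\{\bra\Lambda_kv,X\ket\;\big|\;X=X^\ast\in\cB(AB_1^k)\otimes\cV,\ \|X\|\le1\big\}.
$$
The sequence $l_k$ is non-decreasing. Since $\un\in\cV$, one has $l_k\le u_k\le1$. By~\eqref{eq:invariance}, $u_k$ is non-increasing.

Fix $k$. The Hahn--Banach theorem provides a self-adjoint $w$ on $AB_1^kM$ with
\begin{equation}\label{eq:lift}
\|w\|_1=u_k,\qquad w-\Lambda_kv\in\cB(AB_1^k)\otimes\cN .
\end{equation}
In particular $\Gamma_jw=\Gamma_{k+j}v$, so that~\eqref{eq:helstrom} gives
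$$
\Err(\Gamma_jw_+,\Gamma_jw_-)=\tfrac12(u_k-l_{k+j}).
$$
Let $X$ be a maximizer for $u_{k+j}$. The test $T=\frac12(\un+X)$ satisfies $\sP T=T$. By~\eqref{eq:invariance} and~\eqref{eq:lift},
$$
\Err(\Lambda_jw_+,\Lambda_jw_-;T)=\tfrac12\big(\|w\|_1-\bra\Lambda_jw,X\ket\big)=\tfrac12(u_k-u_{k+j}).
$$
Applying $\cD_{1/p}$ to both operators increases this error by at most $D/p$. We use Lemma~\ref{lem:average} with ancilla $AB_1^k$, the pair $w_\pm$ and the times $j=0,m,\ldots,(p-1)m$. It yields
$$
u_k-l_{k+pm}\le C\big(u_k-u_{k+pm}+p^{-1}\big).
$$
By Lemma~\ref{lem:iterate},
\begin{equation}\label{eq:oneovern}
u_n-l_n\le C/n .
\end{equation}
Since $l_N\le u_N\le u_n$ for $N\ge n$, we get $\varepsilon_n\le C/n$. Lemma~\ref{lem:entropy} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Tests Which Tolerate Noise}

Set $\eta_J\coloneqq\max(\tau_J,\tau_J^\rc)\le1$. The following lemma is where the environment enters. Its point is the term $\sqrt{\kappa\delta}$, which replaces the term of order $\kappa=1/p$ in the previous proof.

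\begin{lemm}\label{lem:robust}
Let $J\ge m$ and $0<\kappa\le1$. Let $w\in\cB(AM)$ be self-adjoint with $\|w\|_1\le1$, and put $\delta\coloneqq\|w\|_1-\|\Lambda_{2J}w\|_1$. There is a test $T$ on $AB_1^JM$ such that $\|T-\sP T\|\le C\eta_J$ and
$$
\Err(\cD_\kappa\Lambda_Jw_+,\cD_\kappa\Lambda_Jw_-;T)\le C\big(\delta+\sqrt{\kappa\delta}+\eta_J\big).
$$
The constant $C$ does not depend on $J$, $\kappa$ or $w$.
\end{lemm}
\begin{proof}
{\sl Step 1: the outputs of $w_+$ and $w_-$ have small fidelity.} Let $\psi_\pm\in A'AM$ purify $w_\pm$. Set $X=\tr_A|\psi_+\ket\bra\psi_-|\in\cB(A'M)$, so that $\|X\|_1\le1$. After $J$ steps, the complement of $AB_1^J$ is $A'E_1^JM$, and that of $AB_1^JM$ is $A'E_1^J$. By~\eqref{eq:uhlmann},
$$
f\coloneqq F(\Gamma_Jw_+,\Gamma_Jw_-)=\|\Lambda_J^\rc X\|_1,\qquad
F(\Lambda_Jw_+,\Lambda_Jw_-)=\|\Gamma_J^\rc X\|_1 .
$$
By~\eqref{eq:helstrom}, $\Err(\Lambda_Jw_+,\Lambda_Jw_-)\le\delta/2$. Lemma~\ref{lem:visible}~(ii), applied to $\Lambda^\rc$, and Lemma~\ref{lem:tests}~(ii) now give
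\begin{equation}\label{eq:smallf}
f\le C\big(\sqrt\delta+\eta_J\big).
\end{equation}

{\sl Step 2: a test at time $2J$.} On $AB_1^{2J}M$, consider
$$
\rho_\pm\coloneqq\Lambda_{2J}w_\pm,\qquad
\rho'_\pm\coloneqq(\Lambda_{2J}w)_\pm,\qquad
\hat\rho_\pm\coloneqq\Gamma_Jw_\pm\otimes\Lambda_J\un .
$$
Then $\Err(\rho_+,\rho_-)=\delta/2$ and $\tr\hat\rho_\pm\le D$. Moreover,
$$
F(\rho'_+,\rho'_-)=0,\qquad F(\hat\rho_+,\hat\rho_-)=Df .
$$
Applying~\eqref{eq:upper} at time $J$ shows that $\rho_\pm\le D\hat\rho_\pm$. Let $\Pi$ be the support projection of $\rho'_+$, so that $\rho'_+\le\Pi\rho_+\Pi$. By~\eqref{eq:fid},
\begin{align*}
F(\rho'_+,\hat\rho_-)\le\|\rho_+^{1/2}\Pi\hat\rho_-^{1/2}\|_1
&\le F(\rho_+,\hat\rho_-)+\|\rho_+^{1/2}\Pi^\perp\|_2\|\hat\rho_-^{1/2}\|_2\\
&\le D^{3/2}f+\sqrt{D\delta}.
\end{align*}
Exchanging $\Pi$ and $\Pi^\perp$ gives the same bound for $F(\hat\rho_+,\rho'_-)$.

Let $T'$ be an optimal test for the pair $\rho'_\pm+\kappa\hat\rho_\pm$. By Lemma~\ref{lem:tests}~(i) and the subadditivity of $F$, its error is at most
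$$
\sqrt\kappa\,F(\rho'_+,\hat\rho_-)+\sqrt\kappa\,F(\hat\rho_+,\rho'_-)+\kappa F(\hat\rho_+,\hat\rho_-)\le C\sqrt\kappa\,(f+\sqrt\delta).
$$
By Lemma~\ref{lem:tests}~(iii), $\rho_\pm\le2\rho'_\pm+2\chi$ with $\tr\chi=\delta/2$. Hence
\begin{equation}\label{eq:late}
\Err(\rho_++\kappa\hat\rho_+,\rho_-+\kappa\hat\rho_-;T')\le\delta+C\sqrt\kappa\,(f+\sqrt\delta).
\end{equation}

{\sl Step 3: back to time $J$.} Put $T=\Lambda_J^\ast T'$. Since $\Lambda_J\cD_\kappa\Lambda_Jw_\pm=\rho_\pm+\kappa\hat\rho_\pm$, the error bound follows from~\eqref{eq:smallf} and~\eqref{eq:late}. The bound on $T-\sP T$ is Lemma~\ref{lem:visible}~(iii).
\end{proof}

\subsubsection{The Equivalences}

Let $v$, $l_k$ and $u_k$ be as in Section~\ref{sec:proofgeneral}, and put $\bar u_k\coloneqq\|\Lambda_kv\|_1$. This sequence is non-increasing, and $l_k\le\bar u_k\le1$.

\medskip\noindent(i)$\Rightarrow$(iii) With $w$ as in~\eqref{eq:lift}, one has $\bar u_{2k}\le\|\Lambda_kw\|_1+2\tau_k\le u_k+2\tau_k$. By~\eqref{eq:oneovern}, $\bar\varepsilon_n\le C/k+2\tau_k$ for $n\ge2k$. Lemmas~\ref{lem:visible}~(iv) and~\ref{lem:entropy} give $\bar\cI_n\to0$.

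\medskip\noindent(iii)$\Rightarrow$(i) It is enough to consider a self-adjoint $O\in\cN$ with $\|O\|\le1/D$. Since $\tr O=0$, the operator
$$
\rho=\tfrac12\sum_\pm|\pm\ket\bra\pm|\otimes(D^{-1}\un\pm O)
$$
is a state on $\mathbb{C}^2\otimes M$. Since $\Gamma_nO=0$, one has $I(A:B_1^n)=0$. The trace norm distance from $\Lambda_n\rho$ to the product of its marginals on $A$ and $B_1^nM$ is $\|\Lambda_nO\|_1$. By Pinsker's inequality,
$$
\tfrac12\|\Lambda_nO\|_1^2\le I(A:B_1^nM)=I(A:M|B_1^n)\le\bar\cI_n .
$$

\medskip\noindent(ii)$\Leftrightarrow$(iii) As in Lemma~\ref{lem:entropy}, the supremum defining $\bar\cI_n$ can be restricted to pure $\rho$. The state of $AB_1^nE_1^nM$ is then pure, so $I(A:M|B_1^n)=I(A:M|E_1^n)$. Thus $\bar\cI_n=\bar\cI_n^\rc$, and we can apply (i)$\Leftrightarrow$(iii) to $\Lambda^\rc$.

\medskip\noindent(iv)$\Rightarrow$(iii) is clear. It remains to deduce (iv) from (i) and (ii).

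\subsubsection{The Rate}

Fix $J\ge m$, $k\ge0$ and $\ell\ge1$. Put
$$
\kappa=1/\ell,\qquad N=(\ell+1)J,\qquad\Delta=\bar u_k-\bar u_{k+N},\qquad\sigma_\pm=(\Lambda_kv)_\pm .
$$
For $1\le i\le\ell$, let $T_i$ be the test that Lemma~\ref{lem:robust} associates with $w_i\coloneqq\Lambda_{k+(i-1)J}v$. It acts on $AB_1^{k+iJ}M$. The corresponding losses are
$$
\delta_i=\bar u_{k+(i-1)J}-\bar u_{k+(i+1)J},\qquad\sum_{i=1}^\ell\delta_i\le2\Delta .
$$

Each $T_i$ was designed for its own pair $(w_i)_\pm$, but all of them work for the pair $\sigma_\pm$. Indeed, $w_i=\Lambda_{(i-1)J}\sigma_+-\Lambda_{(i-1)J}\sigma_-$. Lemma~\ref{lem:tests}~(iii) and~\eqref{eq:helstrom} give
$$
\Lambda_{(i-1)J}\sigma_\pm\le2(w_i)_\pm+2\chi_i,\qquad\chi_i\ge0,\qquad\tr\chi_i\le\Delta/2 .
$$
Applying the positive map $\cD_\kappa\Lambda_J$, we obtain
$$
\Err(\cD_\kappa\Lambda_{iJ}\sigma_+,\cD_\kappa\Lambda_{iJ}\sigma_-;T_i)\le C\big(\Delta+\sqrt{\kappa\delta_i}+\eta_J\big).
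$$
By the Cauchy--Schwarz inequality,
$$
\frac1\ell\sum_{i=1}^\ell\sqrt{\kappa\delta_i}\le\frac{\sqrt{2\Delta}}{\ell}\le\Delta+\frac1{\ell^2}.
$$
We now use Lemma~\ref{lem:average} with ancilla $AB_1^k$ and $k_i=iJ$. It yields
$$
\bar u_k-l_{k+N}=2\Err(\Gamma_N\sigma_+,\Gamma_N\sigma_-)\le C\big(\Delta+\ell^{-2}+\eta_J\big).
$$
This is~\eqref{eq:recursion} for the sequences $\bar u_k$ and $l_k$, with $\alpha=2$ and $p=\ell+1$. The case $p=1$ is trivial. By Lemma~\ref{lem:iterate},
$$
\bar\varepsilon_n\le C\big((J/n)^2+\eta_J\big)\qquad\text{for all }n\ge1,\ J\ge m,
$$
with $C$ independent of $J$.

Under (i) and (ii), Lemma~\ref{lem:visible}~(iv) gives $\eta_J\le C\e^{-cJ}$. The choice $J=m+\lceil2c^{-1}\log n\rceil$ leads to $\bar\varepsilon_n\le Cn^{-2}\log^2n$. If $\cN=\cN^\rc=\{0\}$, then $\eta_J=0$, and $J=m$ leads to $\bar\varepsilon_n\le Cn^{-2}$. In both cases, Lemma~\ref{lem:entropy} gives the stated bound.\qed

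\subsection{Proof of Theorem~\ref{thm:classical}}

With classical outputs, the factorization can be applied conditionally on each past. We combine it with a general fact about martingales. As in~\cite{BFPP}, the exponential rate comes from contracting a suitable moment over a fixed number of steps.

\begin{lemm}\label{lem:martingale}
Let $(\cF_k)_{k\ge0}$ be a filtration by finite algebras and let $\xi$ be a bounded real random variable. Put $\xi_k=\EE[\xi|\cF_k]$ and $d_k=\EE[|\xi-\xi_k|\,|\cF_k]$. Suppose that, for some $K>0$ and all $k$,
\begin{equation}\label{eq:onestep}
d_k\le K\,\EE\big[|\xi_{k+1}-\xi_k|\,\big|\cF_k\big]\qquad\text{almost surely.}
\end{equation}
Then there is an integer $N$, depending only on $K$, such that $\EE[d_k]\le2\|\xi\|_\infty2^{-\lfloor k/N\rfloor}$.
\end{lemm}
\begin{proof}
On each atom of $\cF_k$, set $\mu_k=\min_{x\in\mathbb{R}}\EE[|\xi-x|\,|\cF_k]$. Then $\mu_k\le d_k\le2\mu_k$ and $\mu_k\le\|\xi\|_\infty$. A minimizer at time $k$ is a competitor at time $k+1$, so $\mu_k$ is a supermartingale. Hence so is $\sqrt{\mu_k}$. We shall find $N$ such that
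\begin{equation}\label{eq:half}
\EE[\sqrt{\mu_{k+N}}\,|\cF_k]\le\tfrac12\sqrt{\mu_k}.
\end{equation}
The lemma follows, since $d_k\le2\|\xi\|_\infty^{1/2}\sqrt{\mu_k}$.

Condition~\eqref{eq:onestep} is preserved by conditioning on an atom and by affine changes of $\xi$. Moreover, \eqref{eq:half} is trivial on atoms where $d_k=0$. We may therefore assume that $k=0$, that $\cF_0$ is trivial, and that $\xi_0=0$ and $\EE|\xi|=1$. Then $\mu_0\ge\frac12$, $\EE|\xi_j|\le1$ and $\EE[d_j]\le2$.

Let $\lambda=100$ and $\phi(x)=(\lambda^2+x^2)^{1/2}$. On $[-2\lambda,2\lambda]$ one has $\phi''\ge(12\lambda)^{-1}$. Let $g$ be the even convex $C^1$ function with $g(0)=0$ and $g''=(12\lambda)^{-1}1_{[-\lambda,\lambda]}$. It is strictly increasing on $[0,\infty)$, and
$$
\phi(x+t)-\phi(x)-\phi'(x)t\ge1_{\{|x|\le\lambda\}}\,g(t)
$$
for all $x,t$. Take $x=\xi_j$ and $t=\xi_{j+1}-\xi_j$. Jensen's inequality and~\eqref{eq:onestep} give
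$$
\sum_{j<N}\EE\big[1_{\{|\xi_j|\le\lambda\}}\,g(d_j/K)\big]\le\EE[\phi(\xi_N)]-\phi(0)\le\EE|\xi_N|\le1 .
$$

Choose $N\ge\lambda/g((\lambda K)^{-1})$. For some $j<N$, the event $\{|\xi_j|\le\lambda,\ d_j>1/\lambda\}$ then has probability at most $1/\lambda$. The same is true of $\{|\xi_j|>\lambda\}$, by Markov's inequality. So $\{d_j>1/\lambda\}$ has probability at most $2/\lambda$. By the Cauchy--Schwarz inequality,
$$
\EE\sqrt{\mu_N}\le\EE\sqrt{d_j}\le\lambda^{-1/2}+\big(2\EE[d_j]/\lambda\big)^{1/2}\le\tfrac3{10}<\tfrac12\sqrt{\mu_0}.
$$
This proves~\eqref{eq:half}.
\end{proof}

Assume (CL). For a word $\mathbf{y}=y_1\cdots y_n$, write $\cL_{\mathbf y}=\cL_{y_n}\cdots\cL_{y_1}$, and let $[\mathbf y]$ be the corresponding cylinder in the space of output sequences. A self-adjoint $X\in\cB(M)$ defines a signed measure by
$$
\QQ_X([\mathbf y])=\tr\cL_{\mathbf y}X .
$$
Its total variation is at most $\|X\|_1$. Since $\QQ_X=\QQ_{\sP X}$, Lemma~\ref{lem:visible}~(i) gives a constant $K$ such that
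\begin{equation}\label{eq:tv}
\|\QQ_X\|_{\mathrm{TV}}\le\|\sP X\|_1\le K\sum_{|\mathbf z|=m}|\QQ_X([\mathbf z])| .
\end{equation}

Expectations will refer to the probability $\QQ\coloneqq\QQ_{\un/D}$. Let $\cF_k$ be generated by the first $km$ outputs. Since $\pm O_a\le\|O_a\|\un$, the measure $\QQ_{O_a}$ has a density $\xi^a$ with respect to $\QQ$, and $|\xi^a|\le D\|O_a\|$.

Let $[\mathbf y]$ be an atom of $\cF_k$ of positive probability, and let $x$ be the value of $\xi^a_k$ on it. For every word $\mathbf z$,
$$
\int_{[\mathbf{yz}]}(\xi^a-\xi_k^a)\,\mathrm{d}\QQ=\QQ_X([\mathbf z]),\qquad X\coloneqq\cL_{\mathbf y}(O_a-x\un/D).
$$
For this $X$, inequality~\eqref{eq:tv} reads
$$
\int_{[\mathbf y]}|\xi^a-\xi^a_k|\,\mathrm{d}\QQ\le K\int_{[\mathbf y]}|\xi^a_{k+1}-\xi^a_k|\,\mathrm{d}\QQ ,
$$
which is~\eqref{eq:onestep}. By Lemma~\ref{lem:martingale}, $\EE|\xi^a-\xi^a_k|\le C\e^{-ck}$.

Finally, let $v=\sum_ax_a\otimes O_a\in\cB(AM)$ be self-adjoint with $\|v\|_1\le1$. The operator $\Gamma_{km}v$ is block diagonal in the words $\mathbf y$, so $\|\Gamma_{km}v\|_1=\EE\|\sum_a\xi^a_kx_a\|_1$. For $j\ge k$, Lemma~\ref{lem:visible}~(i) gives
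$$
\|\Gamma_{jm}v\|_1-\|\Gamma_{km}v\|_1\le\sum_a\|x_a\|_1\,\EE|\xi^a_j-\xi^a_k|\le C\e^{-ck}.
$$
As $\|\Gamma_nv\|_1$ is monotone in $n$, this shows that $\varepsilon_n$ decays exponentially. So does $\cI_n$, by Lemma~\ref{lem:entropy}.\qed

\subsection{Proof of Theorem~\ref{thm:example}}

Place the memory qubit to the left of two auxiliary qubits, prepared in the states $|1\ket$ and $|0\ket$. Let $a,f,g$ be the Jordan--Wigner annihilation operators of these three qubits, with strings extending to the left. In particular, $a$ is the lowering operator of the memory. Define
$$
p=\frac{f+g}{\sqrt2},\qquad b=\frac{a+p}{\sqrt2},\qquad a'=\frac{f-g}{\sqrt2},\qquad e=\frac{a-p}{\sqrt2}.
$$
The triple $(b,a',e)$ is an orthogonal transform of $(a,f,g)$. Hence there is a particle number preserving unitary $U$ with $U^\ast aU=b$, $U^\ast fU=a'$ and $U^\ast gU=e$. Apply $U$, and call the three qubits, from left to right, $B$, $M$ and $E$. This defines $V$ and $\Lambda$.

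\medskip\noindent(i) Write $\bra\,\cdot\,\ket_0$ for the partial expectation in the auxiliary state. One has $\bra p\ket_0=\bra a'\ket_0=0$ and
\begin{equation}\label{eq:aux}
\bra p^\ast p\ket_0=\bra a'^\ast a'\ket_0=\bra p^\ast a'\ket_0=\tfrac12 .
\end{equation}
In the Heisenberg picture, the lowering operators of the qubits $B$, $M$ and $E$ are $b$, $(\un-2b^\ast b)a'$ and $(-1)^{\mathsf n}e$, where $\mathsf n=a^\ast a+f^\ast f+g^\ast g$. Only terms which preserve the auxiliary particle number contribute to $\bra\,\cdot\,\ket_0$. We find
$$
\bra b\ket_0=\frac a{\sqrt2},\qquad\bra(-1)^{\mathsf n}e\ket_0=-\frac a{\sqrt2},\qquad
\bra b^\ast b\ket_0=\bra e^\ast e\ket_0=\tfrac12a^\ast a+\tfrac14 .
$$
Thus $\Gamma_1^\ast$ and $\Gamma_1^{\rc\ast}$ are onto. In the same way,
$$
\LL^\ast a=-\bra p^\ast aa'\ket_0=\tfrac12a,\qquad\LL^\ast(a^\ast a)=\tfrac12\un .
$$
So $\LL^nR\to\un/2$ for every state $R$, and $\LL$ is primitive.

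\medskip\noindent(ii) Order the qubits as $B_1\cdots B_nM$. One step appends two modes on the right, rotates the last three modes, and discards the last one. Each of these operations preserves the class of gauge invariant quasi-free states, and $R_+=\un/2$ belongs to this class. Hence $\Gamma_nR_+$ is quasi-free.

The $j$th output mode is $b_j=(a'_{j-1}+p_j)/\sqrt2$, where $a'_0$ is the initial memory mode. By~\eqref{eq:aux}, the covariance $\bra b_i^\ast b_j\ket$ equals $\frac12$ if $i=j$, equals $\frac14$ if $|i-j|=1$, and vanishes otherwise. With $N=n+1$, its eigenvalues are $\cos^2(\pi k/(2N))$, $1\le k\le n$. The entropy of a quasi-free state is the sum of the binary entropies of these eigenvalues (see, e.g., \cite{FHM}). Therefore
$$
S_n=\sum_{k=0}^{N-1}H\Big(\frac{\pi k}N\Big),\qquad
H(\theta)\coloneqq-\cos^2\tfrac\theta2\,\log\cos^2\tfrac\theta2-\sin^2\tfrac\theta2\,\log\sin^2\tfrac\theta2 ,
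$$
where we used $H(0)=0$.

Insert the Fourier series $-\log\sin^2\frac\theta2=2\log2+2\sum_{q\ge1}q^{-1}\cos q\theta$ and its translate by $\pi$. This gives
\begin{align*}
H(\theta)&=2\log2+2\sum_{q\text{ even}}\frac{\cos q\theta}q-2\cos\theta\sum_{q\text{ odd}}\frac{\cos q\theta}q\\
&=2\log2-1-\sum_{q\ge1}\frac{\cos2q\theta}{q(4q^2-1)} .
\end{align*}
The last series converges uniformly, so it represents $H$ everywhere. The sum $\sum_{k<N}\cos(2\pi qk/N)$ equals $N$ if $N$ divides $q$, and vanishes otherwise. Consequently,
$$
S_n=(n+1)(2\log2-1)-\sum_{j\ge1}\frac1{j\,(4j^2(n+1)^2-1)} .
$$
The values of $s$ and $i_n$ now follow from~\eqref{eq:in}.\qed

\end{document}
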